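# Two-Sided Bounds on the Quasiparticle Density of NbN Superconducting Microwave Resonators in the Single Photon Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasiparticle densities are commonly obtained from resonator loss with a linear formula that places every quasiparticle at the gap edge. That formula gives only a lower bound. We prove a complementary upper bound for every steady state of the near-gap kinetic equation with thermal phonons, recombination, quasiparticle trapping and any degree of phonon trapping. The source may be unknown, provided it does not inject an inverted population near the gap. We also solve the equation exactly for high-energy injection with cold, freely escaping phonons. At high density the loss then grows as the 4/7 power of the density, times a logarithm, so the exponent in our bound is optimal. For an NbN resonator reported to contain 50 quasiparticles per µm³, the model gives between 50 and 950 µm⁻³ when recombination limits the lifetime. The exact solution produces the same loss with about 325 µm⁻³.

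## I. Introduction

Excess quasiparticles limit the coherence of superconducting circuits, and their density is a standard figure for comparing materials and shielding [1], [2]. Coplanar waveguide (CPW) resonators give access to it through their internal quality factor.

Foshat *et al.* [3] measured NbN resonators at single photon power and subtracted a model of the two-level system (TLS) loss. From the remainder they obtained a density of 50 µm⁻³ at 120 mK. Their conversion, taken from [4], is

$$x_c=\frac{\pi}{\alpha}\sqrt{\frac{\omega}{2\Delta}}\;\delta_{qp},\tag{1}$$

where $\delta_{qp}$ is the quasiparticle loss, $\alpha$ the kinetic inductance fraction, $\omega$ the resonance frequency and $\Delta$ the gap. We set $\hbar=k_B=1$. The number $x_c$ is an estimate of the normalized density $x=n_{qp}/N_0\Delta$, where $N_0$ is the density of states. The authors of [3] left a kinetic treatment for future work.

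Eq. (1) follows from Mattis–Bardeen theory [5] when all quasiparticles lie much closer to the gap edge than $\omega$ [6]. Other conversions assume a thermal shape for the distribution [7], or solve the kinetic equations [8] for a chosen source, either numerically [9], [10] or approximately [11], [12].

The closest work is that of Fischer and Catelani [13]. For monochromatic pair-breaking photons and cold phonons, they identified the energy $\varepsilon_*\propto\Delta x^{2/7}$ below which recombination outpaces cooling. They approximated the distribution by a Neumann series and a low-energy expansion, and included phonon trapping through a reduced recombination coefficient. More recent work takes the loss proportional to the density [14] or studies localized quasiparticles [15], [16]. We know of no earlier upper bound on the density, in terms of the loss, that holds without specifying the source or the shape of the distribution.

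Here we prove such a bound, Eqs. (13)–(15). We then give the exact distribution and loss for high-energy injection, Eqs. (18)–(21), and apply both results to the data of [3]. No new measurements or simulations are reported.

## II. Kinetic Model

We use the kinetic equations of [12, Sec. II] for a uniform film, with the near-gap kernels of [13, Sec. II]. The occupation $f(\varepsilon)$ at energy $\Delta+\varepsilon$ is small, and $\varepsilon,\omega,T\ll\Delta$. Phonons below $2\Delta$ are at the bath temperature $T$. The probe is treated in linear response.

For a function $h\ge0$, write

$$\Phi_h(y)=\int_0^y\frac{h(\varepsilon)}{\sqrt\varepsilon}\,d\varepsilon,\qquad \|h\|=\Phi_h(\infty),$$

so that $x=\sqrt{2/\Delta}\,\|f\|$. The steady-state equation is

$$[K(\varepsilon)+\gamma(\varepsilon)]f(\varepsilon)=\mathcal If(\varepsilon)+g(\varepsilon)+p\,r\,\mathcal B[f](\varepsilon).\tag{2}$$

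Phonon scattering enters through

$$\mathcal If(\varepsilon)=\int_0^\infty W(\varepsilon'\!\to\varepsilon)\frac{f(\varepsilon')}{\sqrt{\varepsilon'}}\,d\varepsilon',\qquad \gamma(\varepsilon)=\int_0^\infty\frac{W(\varepsilon\to\varepsilon')}{\sqrt{\varepsilon'}}\,d\varepsilon',$$

$$W(\varepsilon\to\varepsilon')=c\,(\varepsilon+\varepsilon')\,\Omega^2\,[n_B(\Omega)+\Theta(\varepsilon-\varepsilon')],\tag{3}$$

where $\Omega=|\varepsilon-\varepsilon'|$, $n_B$ is the Bose function and $\Theta$ is the unit step. The constant is $c=(\tau_0T_c^3\sqrt{2\Delta})^{-1}$, with $\tau_0$ the electron–phonon time. We split $\gamma=\gamma_\downarrow+\gamma_\uparrow$ into emission and absorption. The spontaneous part of $\gamma_\downarrow$ is $\gamma_0(\varepsilon)=\frac{128}{105}c\,\varepsilon^{7/2}$.

The removal rate is $K(\varepsilon)=r\|f\|+s(\varepsilon)$. The first term is recombination, with $r=8\Delta^3c$. The trapping rate $s\ge0$ may be any finite nondecreasing function. Examples are a constant and the rate $\propto\sqrt\varepsilon$ for diffusion to a trap in the single-mode approximation.

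The last two terms of Eq. (2) describe pair breaking. A phonon of energy $2\Delta+S$ breaks a pair before escaping with probability $p$. The steady phonon equation gives it the occupation $pC_f(S)/\pi+(1-p)\nu(S)$, where $\nu$ is the incident occupation and

$$C_f(S)=\int_0^S\frac{f(\varepsilon)f(S-\varepsilon)}{\sqrt{\varepsilon(S-\varepsilon)}}\,d\varepsilon .$$

The first part of this occupation produces

$$\mathcal B[f](\varepsilon)=\int_0^\infty C_f(S)\,e_S(\varepsilon)\,dS,\qquad e_S(\varepsilon)=\frac{\Theta(S-\varepsilon)}{\pi\sqrt{S-\varepsilon}},\qquad\|e_S\|=1.\tag{4}$$

The second part contributes $(1-p)r\int_0^\infty\nu(\varepsilon+\varepsilon')\,\varepsilon'^{-1/2}d\varepsilon'$ to the external source $g$. Recombination followed by pair breaking is known to act as a binary collision [17]. In the variable $\sqrt\varepsilon$, Eq. (4) is the gain term of Kac's model [18].

A *steady state* is any bounded solution $f\ge0$ of Eq. (2) with $0<\|f\|<\infty$. This includes solutions fed by a cascade from $\varepsilon=\infty$, which represent sources far above the gap (see Section IV-E).

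The source must satisfy one condition. Define

$$F_h(y)=\Phi_h(y)-2\sqrt y\,h(y)=-2y^{3/2}\frac{d}{dy}\frac{\Phi_h(y)}{\sqrt y}.\tag{5}$$

We call $h$ *non-inverted* if $F_h\ge0$ almost everywhere, or equivalently if $\Phi_h(y)/\sqrt y$ is nonincreasing. This says that $h$ never exceeds its own average over the states below. Every nonincreasing $h$ is non-inverted, and $F_h$ is then the mixing distribution in Khinchine's representation of a unimodal density [19].

We assume that $g$ is non-inverted and $\|g\|<\infty$. This covers thermal generation, any nonincreasing incident phonon spectrum, and the pure cascade $g=0$. We assume nothing about the shape of $f$.

## III. Film Parameters

From [3] we take $T_c=10.7$ K, $\Delta=1.76\,T_c$, $\omega/2\pi=5.95$ GHz, $T=120$ mK and $N_0=1.86\times10^{28}$ m⁻³eV⁻¹. The reported density corresponds to $x_c=1.66\times10^{-6}$.

For constant $s$, define $\varepsilon_*$ by $\gamma_0(\varepsilon_*)=K$. When $s=0$ the time $\tau_0$ cancels, leaving the scale of [13],

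$$\varepsilon_*=\Delta\left(\frac{105\sqrt2}{32}\,x\right)^{2/7}.\tag{6}$$

At $x=x_c$ this is $0.651$ K, or $2.28\,\omega$. The condition for Eq. (1) therefore cannot be taken for granted in this film.

## IV. Temperature Dependent Microwave Loss of CPW Resonators

### A. Complex Conductivity for an Arbitrary Distribution

Near the gap and to first order in $f$, Mattis–Bardeen theory gives

$$\delta_{qp}=\alpha\frac{\sigma_1}{\sigma_2}=\frac{2\alpha}{\pi}\int_0^\infty\frac{f(\varepsilon)-f(\varepsilon+\omega)}{\sqrt{\varepsilon(\varepsilon+\omega)}}\,d\varepsilon .$$

Shifting the variable in the second term and using Eq. (1), we obtain

$$x_c=xR,\qquad R=\frac1{\|f\|}\int_0^\infty\frac{f(\varepsilon)}{\sqrt\varepsilon}\,\ell\!\left(\frac\varepsilon\omega\right)d\varepsilon,\qquad \ell(t)=\frac1{\sqrt{t+1}}-\frac{\Theta(t-1)}{\sqrt{t-1}},\tag{7}$$

where $R$ is the loss per quasiparticle relative to its gap-edge value. Since $\ell\le1$, we always have $x\ge x_c$.

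A bound in the other direction is harder, because $\ell$ is negative and unbounded for $t>1$. We therefore pass to a positive kernel. Let

$$\lambda(t)=\frac1{2\sqrt t}\int_0^t\frac{\ell(v)}{\sqrt v}\,dv=\frac1{2\sqrt t}\int_{(t-1)_+}^{t}\frac{dv}{\sqrt{v(v+1)}},\qquad \mu(y)=-\frac{d}{dy}\lambda\!\left(\frac y\omega\right).$$

Then $\lambda(\infty)=0$ and $-2t\lambda'=\lambda-\ell$. It follows that $\int\mu\,\Phi_f\,dy=\int f\lambda\,\varepsilon^{-1/2}d\varepsilon$ and $\int 2\sqrt y\,\mu f\,dy=\int f(\lambda-\ell)\,\varepsilon^{-1/2}d\varepsilon$. Subtracting gives

$$R=\frac1{\|f\|}\int_0^\infty\mu(y)F_f(y)\,dy.\tag{8}$$

For $t<1$, $\ell$ decreases, so $\lambda\ge\ell$. For $t>1$, convexity and $\sqrt{v(v+1)}\le v+\frac12$ give $\lambda\ge\frac12t^{-3/2}$ and $-\ell\ge t^{-3/2}$. Hence

$$\mu\ge0,\qquad\text{and}\qquad\mu(y)\ge\tfrac34\,\omega^{3/2}y^{-5/2}\quad\text{for }y>\omega.\tag{9}$$

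It remains to bound $F_f$ from below.

### B. Phonon Scattering at Finite Temperature

Let $u,h\ge0$ have finite norms and satisfy the linear equation

$$(K+\gamma)u=\mathcal Iu+h.\tag{10}$$

We show that, for almost every $y$,

$$[K(y)+\gamma(y)]\,F_u(y)\ \ge\ F_h(y)+\|u\|\,[\gamma_\downarrow(y)-\kappa(y)]_+,\qquad\kappa(y)=2.6\,c\,T^2y^{3/2}.\tag{11}$$

Integrate Eq. (10) over $[0,y]$ with weight $\varepsilon^{-1/2}$. Transitions inside the interval cancel, and $K(\varepsilon)\le K(y)$. Next subtract $2\sqrt y$ times Eq. (10) at $y$, and add $\gamma(y)\Phi_u(y)$ to both sides. The result is

$$[K(y)+\gamma(y)]F_u(y)\ge F_h(y)+\int_0^\infty\frac{u(\varepsilon')}{\sqrt{\varepsilon'}}\,J(\varepsilon',y)\,d\varepsilon',$$

where

$$J=\begin{cases}\displaystyle\int_0^y\frac{W(\varepsilon'\!\to\varepsilon)-W(\varepsilon'\!\to y)}{\sqrt\varepsilon}\,d\varepsilon,&\varepsilon'>y,\\[3mm]\displaystyle\gamma(y)-\int_y^\infty\frac{W(\varepsilon'\!\to\varepsilon)}{\sqrt\varepsilon}\,d\varepsilon-2\sqrt y\,W(\varepsilon'\!\to y),&\varepsilon'<y.\end{cases}$$

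It suffices to prove both $J\ge\gamma_\downarrow(y)-\kappa(y)$ and $J\ge0$.

*Case $\varepsilon'>y$.* For a downward transition, $W(\varepsilon'\!\to\varepsilon)=(\varepsilon'^2-\varepsilon^2)A(\varepsilon'-\varepsilon)$, where $A(\Omega)=c\,\Omega[1+n_B(\Omega)]$ is nondecreasing. Writing $\varepsilon'^2-\varepsilon^2=(\varepsilon'^2-y^2)+(y^2-\varepsilon^2)$ shows that the kernel is superadditive:

$$W(\varepsilon'\!\to\varepsilon)\ge W(\varepsilon'\!\to y)+W(y\to\varepsilon),\qquad\varepsilon<y<\varepsilon'.$$

Therefore $J\ge\gamma_\downarrow(y)$.

*Case $\varepsilon'<y$.* At $T=0$ we have $J=\gamma_\downarrow(y)$. For $T>0$, with $\Omega=y-\varepsilon'$,

$$J\ge\gamma_\downarrow(y)+[\gamma_\uparrow(y)-\gamma_\uparrow(\varepsilon')]-2c\sqrt y\,(y^2-\varepsilon'^2)\,\Omega\,n_B(\Omega).\tag{12}$$

The absorption rate satisfies

$$\gamma_\uparrow(\varepsilon)=c\int_0^\infty\frac{2\varepsilon+\Omega}{\sqrt{\varepsilon+\Omega}}\,\Omega^2n_B\,d\Omega,\qquad\gamma_\uparrow'(\varepsilon)\ge c\int_0^\infty\frac{\Omega^2n_B}{\sqrt{\varepsilon+\Omega}}\,d\Omega>0,$$

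so the bracket in Eq. (12) is positive. Since $\Omega^2n_B\le0.65\,T^2$, the subtracted term is at most $\kappa(y)$. This proves $J\ge\gamma_\downarrow-\kappa$.

To prove $J\ge0$, note that $\Omega n_B\le T$, so the subtracted term is at most $2cT\sqrt y\,(y^2-\varepsilon'^2)$. Also $\Omega(1+n_B)\ge T+\Omega/2$, which gives

$$\gamma_\downarrow(y)\ge c\left(\tfrac85Ty^{5/2}+\tfrac{64}{105}y^{7/2}\right).$$

For $y\ge T$ this exceeds $2cTy^{5/2}$, and $J\ge0$ follows. For $y<T$, the part of the subtracted term not covered by $\gamma_\downarrow$ is at most

$$\tfrac25cT\sqrt y\,(y^2-\varepsilon'^2)\le\tfrac45cT^{5/2}(y-\varepsilon').$$

For $\varepsilon\le T$, Jensen's inequality gives

$$\gamma_\uparrow'(\varepsilon)\ge cT^{5/2}\int_0^\infty\frac{v^2e^{-v}}{\sqrt{1+v}}\,dv\ge cT^{5/2}.$$

The bracket in Eq. (12) thus covers the rest. This completes the proof of Eq. (11).

### C. Pair Breaking by Trapped Phonons

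To apply Eq. (11) to a steady state we need $F_{\mathcal B[f]}\ge0$. This requires proof, because each $e_S$ in Eq. (4) is inverted. We use two steps.

*Step 1: if $f$ is non-inverted, so is $\mathcal B[f]$.* Put $\phi_S(v)=\Phi_f(Sv)/\sqrt S$, which is nonincreasing in $S$ at each $v$. Then

$$\Psi(S):=\frac1S\int_0^SC_f(S')\,dS'=\int_0^1\phi_S(1-v)\,d\phi_S(v).$$

The form $\int_0^1\phi(1-v)\,d\tilde\phi(v)$ is symmetric in the cumulative distributions $\phi$ and $\tilde\phi$. It is monotone in the first, and hence in both. So $\Psi$ is nonincreasing.

In Eq. (4), a pair of energy $S$ yields a quasiparticle of energy $S\cos^2\varphi$, with $\varphi$ uniform on $[0,\pi/2]$. Substituting $v=\sqrt y\tan\varphi$,

$$\frac{\Phi_{\mathcal B[f]}(y)}{\sqrt y}=\frac{2}{\pi}\int_0^{\pi/2}\sqrt y\,\sec^2\!\varphi\;\Psi(y\sec^2\!\varphi)\,d\varphi=\frac2\pi\int_0^\infty\Psi(y+v^2)\,dv .$$

This is nonincreasing in $y$, as required.

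*Step 2: every steady state is non-inverted.* Fix a steady state $f$, and with it $K$. Let $\mathcal Gh$ be the increasing limit of the sequence

$$u_0=0,\qquad(K+\gamma)u_{j+1}=\mathcal Iu_j+h.$$

The limit is linear in $h$ and solves Eq. (10). By induction it lies below every nonnegative solution whose source is at least $h$. Since $\|\mathcal Iu_j\|=\|\gamma u_j\|\le\|\gamma u_{j+1}\|$, we have $\|Ku_{j+1}\|\le\|h\|$, and so

$$\|\mathcal Gh\|\le\frac{\|h\|}{r\|f\|}.$$

By Eq. (11), $\mathcal G$ maps non-inverted functions to non-inverted functions. Moreover

$$f=f_0+pr\,\mathcal G\mathcal B[f],$$

where $f_0\ge0$ solves Eq. (10) with $h=g$. By Eq. (11) again, $f_0$ is non-inverted.

Suppose $f=f_a+f_b$, with both parts nonnegative and $f_a$ non-inverted. Then $\mathcal B[f]-\mathcal B[f_a]$ is a positive mixture of the $e_S$, with total weight

$$\|f\|^2-\|f_a\|^2\le2\|f\|\,\|f_b\|.$$

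Each $e_S$ lies above the step $\Theta(S-\varepsilon)/(\pi\sqrt S)$, which is non-inverted and has norm $2/\pi$. Together with Step 1, this writes $\mathcal B[f]$ as a non-inverted function plus a nonnegative remainder of norm at most $2(1-2/\pi)\|f\|\,\|f_b\|$.

Applying $pr\mathcal G$ and adding $f_0$ gives a new splitting of $f$, with

$$\|f_b^{\rm new}\|\le2\left(1-\tfrac2\pi\right)p\,\|f_b\|\le0.73\,\|f_b\|.$$

Start from $f_a=0$ and iterate. Then $f$ is a norm limit of non-inverted functions, so $\Phi_f(y)/\sqrt y$ is nonincreasing. By Step 1, $\mathcal B[f]$ is non-inverted too.

### D. Bounds on the Thermal and Non-equilibrium Quasiparticle Density

We can now use Eq. (11) with $u=f$ and $h=g+pr\mathcal B[f]$, and drop $F_h\ge0$. The resulting bound on $F_f$ increases with $\gamma_\downarrow$, which we may therefore replace by $\gamma_0$. From $(2y+\Omega)/\sqrt{y+\Omega}\le2\sqrt y+\sqrt\Omega$ we also have

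$$\gamma_\uparrow(y)\le\gamma_1(y):=c\left(4.81\,T^3\sqrt y+3.75\,T^{7/2}\right).$$

Eqs. (8) and (9) then give the main result. **For every non-inverted source, every $p\in[0,1]$ and every bath temperature, each steady state of Eq. (2) satisfies**

$$R_-(x)\le R\le1,\qquad R_-(x)=\int_0^\infty\mu(y)\,\frac{[\gamma_0(y)-\kappa(y)]_+}{K(y)+\gamma_0(y)+\gamma_1(y)}\,dy.\tag{13}$$

The density enters $R_-$ only through $K=rx\sqrt{\Delta/2}+s$. Hence $xR_-(x)$ is continuous and strictly increasing from zero. It is unbounded, because $\int\mu\,[\gamma_0-\kappa]_+\,dy$ diverges by Eq. (9). **The loss therefore confines the density to**

$$x_c\le x\le x_+,\qquad\text{where } x_+R_-(x_+)=x_c.\tag{14}$$

Neither end depends on the source or on $p$. For $s=0$, neither depends on $\tau_0$.

For constant $s$ there is a convenient closed form. Set $w=\omega/\varepsilon_*$, $\theta=T/\varepsilon_*$ and $a=7/2$, and measure $y$ in units of $\varepsilon_*$. For $\theta\le1$ we have $\gamma_1/(K+\gamma_0)\le7.03\,\theta^3$, so the fraction in Eq. (13) is at least

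$$\frac{(1-7.03\,\theta^3)\,y^a-2.133\,\theta^2y^{3/2}}{1+y^a}.$$

We restrict the integral to $y>w$ and use Eq. (9) together with

$$\int_0^\infty\frac{y\,dy}{1+y^a}=\frac{2\pi/7}{\sin(4\pi/7)}=0.9206\ldots,\qquad\int_w^\infty\frac{dy}{y(1+y^a)}=\frac{\ln(1+w^{-a})}{a}.$$

This yields

$$R_-\ge\tfrac34\,w^{3/2}\left[0.92-\tfrac12w^2-0.61\,\theta^2\ln(1+w^{-7/2})-6.5\,\theta^3\right].\tag{15}$$

In particular, for $T=s=0$,

$$\delta_{qp}\ge0.16\,\alpha\,\frac\omega\Delta\,x^{4/7}\,(1-0.55\,w^2).\tag{16}$$

The lower end of Eq. (14) is approached at $T=p=0$ by a source confined to $\varepsilon\ll\omega$. The upper end does need a condition on the source. A narrow line just above $\varepsilon=\omega$ samples the negative singularity of $\ell$ and can cancel the loss entirely.

### E. Exact Solution for High-Energy Injection

Take $T=p=g=0$ and constant $s$. In units with $\varepsilon_*=K=\|f\|=1$, Eq. (2) becomes

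$$(1+\varepsilon^a)f(\varepsilon)=k_0\int_\varepsilon^\infty(\varepsilon'-\varepsilon)^2(\varepsilon'+\varepsilon)\frac{f(\varepsilon')}{\sqrt{\varepsilon'}}\,d\varepsilon',\qquad k_0=\tfrac{105}{128}.\tag{17}$$

**Eq. (17) has exactly one normalized steady state. Its moments $M(z)=\int_0^\infty\varepsilon^{z-1/2}f\,d\varepsilon$ are**

$$M(z)=\frac{m(z)}{m(0)},\qquad m(z)=\Gamma\!\left(1-\frac za\right)\frac{\prod_{j=0}^{3}\Gamma\!\left(\frac{z+j+1/2}{a}\right)}{\prod_{i=1}^{3}\Gamma\!\left(\frac{z+b_i}{a}\right)},\tag{18}$$

where $\prod_i(z+b_i)=z^3+8z^2+\frac{43}2z+\frac{599}{32}$. Thus $b_1\approx1.8464$ and $b_{2,3}\approx3.0768\pm0.8193\,i$. The moment recursion used below is a standard tool for self-similar Markov processes [20].

*Existence.* Add any source $g\ge0$ to Eq. (17) and integrate over $[0,y]$ with weight $\varepsilon^{-1/2}$. Since $W(\varepsilon'\!\to\varepsilon)\ge W(y\to\varepsilon)$ for $\varepsilon'>y$, a normalized solution obeys $\Phi_f\ge y^a(1-\Phi_f)$. Hence

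$$1-\Phi_f(y)\le\frac1{1+y^a}.$$

Now take sources with $\|g_j\|=1$ and $g_j\to0$ uniformly on bounded intervals, for example $e_S$ with $S\to\infty$. The solutions $f_j=\mathcal Gg_j$ have norm one, because energies only decrease and the rates stay bounded along each trajectory.

By the tail bound, the measures $f_j\varepsilon^{-1/2}d\varepsilon$ are tight and their third moments are uniformly integrable. Along a weakly convergent subsequence, the right side of Eq. (17) therefore converges uniformly on bounded intervals, and so does $f_j$. The limit is a bounded normalized solution of Eq. (17).

*Uniqueness and Eq. (18).* Boundedness of $f$ and the tail bound make $M$ analytic for $-\frac12<\operatorname{Re}z<a$ and bounded on closed substrips. Multiplying Eq. (17) by $\varepsilon^{z-1/2}$ and integrating gives, for $-\frac12<\operatorname{Re}z<0$,

$$M(z)=-\chi(z)M(z+a),\tag{19}$$

where

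$$\chi(z)=1-k_0\left[\frac1{z+\frac12}-\frac1{z+\frac32}-\frac1{z+\frac52}+\frac1{z+\frac72}\right]=\frac{z\prod_i(z+b_i)}{\prod_{j=0}^3(z+j+\frac12)}.$$

The function $m$ obeys the same recursion and has no zeros or poles in the strip. The strip is wider than $a$, so $M/m$ extends to an entire function of period $a$.

By Stirling's formula, $M/m$ grows at most as a power times $e^{\pi|\operatorname{Im}z|/a}$. Any nonconstant Fourier mode would grow at least as $e^{2\pi|\operatorname{Im}z|/a}$ in one direction. Hence $M/m$ is constant, which proves Eq. (18). Uniqueness also shows that every sequence of sources of the above kind has this same limit.

The Appendix evaluates the loss of this distribution. For small $w$,

$$R=0.253\,w^{3/2}\ln\frac{29.0}{w}+0.513\,w^{7/2}\ln(8.07\,w)-1.08\,w^4+O(w^5),\tag{20}$$

with coefficients rounded from their exact values. For $s=0$ the leading term gives

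$$\delta_{qp}\simeq0.059\,\alpha\,\frac\omega\Delta\,x^{4/7}\,\ln\frac{29\,\varepsilon_*}{\omega}.\tag{21}$$

This matches Eq. (16) up to the logarithm, so the exponent $4/7$ in the bound cannot be improved. It also gives an experimental signature. At fixed density this loss rises with frequency, whereas Eq. (1) makes it fall as $\omega^{-1/2}$.

### F. Application to the NbN Resonator

We use the parameters of Section III with $s=0$. At $x=19\,x_c$, Eq. (6) gives $w=0.189$ and $\theta=0.0795$. Eq. (15) then gives $R_->0.0535$, so $xR_->x_c$. Therefore $x_+<19\,x_c$, and

$$50\ \mu{\rm m}^{-3}\le n_{qp}<950\ \mu{\rm m}^{-3}.\tag{22}$$

The lower end requires all of the residual loss to come from quasiparticles. The upper end remains valid if part or all of that loss has another origin, such as vortices or radiation.

For the exact solution, $x=6.5\,x_c$ gives $w=0.257$. The three terms of Eq. (20) are then $0.156$, $0.003$ and $-0.005$, so $xR\approx x_c$. Table I collects the results.

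**Table I.** Densities corresponding to the residual loss of [3].

| Description | Conditions | $n_{qp}$ (µm⁻³) |
|---|---|---|
| Eq. (1), as used in [3] | All quasiparticles at the gap edge | 50 |
| Exact solution, three terms of Eq. (20) | High-energy source, $T=p=s=0$ | ≈ 325 |
| Bounds, Eq. (14) | Any non-inverted source, any $p$, 120 mK, $s=0$ | 50 to 950 |

The middle row shows that Eq. (1) can underestimate the density severalfold. It is not a best estimate for this film, whose phonon trapping was not reported. We do not claim that the factor 19 is the smallest possible. A known trapping rate raises the upper end, as given by Eq. (13).

These results hold within the model of Section II. Its near-gap expansion parameter $\varepsilon_*/\Delta$ is at most about 0.08 over the range in Eq. (22). The model omits localized subgap states [15], [16], spatial variations, Coulomb scattering between quasiparticles and heating by the probe. Inverted sources, such as photons just above $2\Delta$, are outside the scope of the upper bound.

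## V. Conclusion

We have shown that, within near-gap kinetic theory, the loss of a weakly probed resonator bounds the quasiparticle density on both sides. The upper bound rests on a superadditivity property of the electron–phonon kernel, and on the fact that trapped recombination phonons cannot invert a steady state. It holds at finite temperature and requires neither the source spectrum nor the phonon escape time. An exact solution for high-energy injection shows that its exponent is optimal. For the NbN resonator of [3] with recombination-limited lifetimes, the reported 50 µm⁻³ is the lower end of an interval whose upper end is below 950 µm⁻³.

## Appendix: Loss Calculation for the Exact Solution

For $0<\operatorname{Re}z<\frac12$, two Beta integrals give

$$\hat\ell(z)=\int_0^\infty t^{z-1}\ell(t)\,dt=\frac{\Gamma(z)\,\Gamma(\frac12-z)}{\sqrt\pi}\,(1-\sin\pi z).$$

Inserting the inverse Mellin transform of Eq. (18) into Eq. (7) gives, for every $w>0$,

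$$R=\frac1{2\pi i}\int_{\operatorname{Re}z=1/4}\hat\ell(z)\,M(-z)\,w^z\,dz.\tag{23}$$

The integrand decays exponentially along vertical lines, so the contour may be moved to the right. Zeros of $\hat\ell$ cancel the poles of $M(-z)$ at $z=\frac12$ and $\frac52$. The first remaining poles are $z_0=\frac32$, $\frac72$ and $4$, followed by a simple pole at $5$.

Put $z=z_0-\eta$. Each pole contributes the coefficient of $1/\eta$ in the integrand. The required expansions follow from $\hat\ell$ and Eq. (19):

| $z_0$ | $\hat\ell(z)$ | $M(-z)$ |
|---|---|---|
| $\frac32$ | $-\eta^{-1}[1+(\ln4-1)\eta]$ | $-k_0M(2)\,\eta^{-1}\left[1+\left(\frac{571}{210}+\frac{M'(2)}{M(2)}\right)\eta\right]$ |
| $\frac72$ | $-\frac58\eta^{-1}[1+(\ln4-\frac{37}{30})\eta]$ | $k_0\,\eta^{-1}\left[1+\left(M'(0)-\frac{11}{210}\right)\eta\right]$ |
| $4$ | $\frac{32}{35}$ | $-2k_0M(3)\,\eta^{-1}$ |

Therefore

$$\begin{aligned}R={}&k_0M(2)\,w^{3/2}\left[\ln\frac4w+\frac{361}{210}+\frac{M'(2)}{M(2)}\right]\\&-\frac{525}{1024}\,w^{7/2}\left[\ln\frac4w-\frac97+M'(0)\right]-\frac32M(3)\,w^4+O(w^5).\end{aligned}\tag{24}$$

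Eq. (18) gives $M(2)\approx0.308$, $M(3)\approx0.719$, $M'(2)/M(2)\approx0.2636$ and $M'(0)\approx-2.189$. These values yield Eq. (20).

## References

[1] I. Siddiqi, "Engineering high-coherence superconducting qubits," *Nat. Rev. Mater.* 6, 875 (2021).

[2] L. I. Glazman and G. Catelani, "Bogoliubov quasiparticles in superconducting qubits," *SciPost Phys. Lect. Notes* 31 (2021).

[3] P. Foshat *et al.*, "Quasiparticle dynamics in NbN superconducting microwave resonators at single photon regime," arXiv:2506.17816 (2025).

[4] R. Barends *et al.*, "Minimizing quasiparticle generation from stray infrared light in superconducting quantum circuits," *Appl. Phys. Lett.* 99, 113507 (2011).

[5] D. C. Mattis and J. Bardeen, "Theory of the anomalous skin effect in normal and superconducting metals," *Phys. Rev.* 111, 412 (1958).

[6] G. Catelani, R. J. Schoelkopf, M. H. Devoret and L. I. Glazman, "Relaxation and frequency shifts induced by quasiparticles in superconducting qubits," *Phys. Rev. B* 84, 064517 (2011).

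[7] J. Gao *et al.*, "Equivalence of the effects on the complex conductivity of superconductor due to temperature change and external pair breaking," *J. Low Temp. Phys.* 151, 557 (2008).

[8] J.-J. Chang and D. J. Scalapino, "Kinetic-equation approach to nonequilibrium superconductivity," *Phys. Rev. B* 15, 2651 (1977).

[9] J. M. Martinis, M. Ansmann and J. Aumentado, "Energy decay in superconducting Josephson-junction qubits from nonequilibrium quasiparticle excitations," *Phys. Rev. Lett.* 103, 097002 (2009).

[10] D. J. Goldie and S. Withington, "Non-equilibrium superconductivity in superconducting resonators," arXiv:1208.0685 (2012).

[11] G. Catelani and D. M. Basko, "Non-equilibrium quasiparticles in superconducting circuits: photons vs. phonons," *SciPost Phys.* 6, 013 (2019).

[12] P. B. Fischer and G. Catelani, "Nonequilibrium quasiparticle distribution in superconducting resonators: an analytical approach," *Phys. Rev. Applied* 19, 054087 (2023).

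[13] P. B. Fischer and G. Catelani, "Nonequilibrium quasiparticle distribution in superconducting resonators: effect of pair-breaking photons," arXiv:2401.12607 (2024).

[14] Z. Sun, S. Withington and S. Zhao, "Quasiparticle quality factors in superconducting resonators: effects of bath temperature and readout power," arXiv:2605.08591 (2026).

[15] T. Charpentier *et al.*, "Universal bound on microwave dissipation in superconducting circuits," arXiv:2507.08953 (2025).

[16] S. A. H. de Rooij *et al.*, "Recombination of non-equilibrium quasiparticles in disordered superconductors," arXiv:2612.34893 (2026).

[17] G. Brammertz *et al.*, "Energy-dependent kinetic model of photon absorption by superconducting tunnel junctions," arXiv:cond-mat/0407316.

[18] M. Kac, "Foundations of kinetic theory," *Proc. Third Berkeley Symp. Math. Stat. Probab.* 3, 171 (1956).

[19] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications*. Academic Press, 1988.

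[20] J. Bertoin and M. Yor, "The entrance laws of self-similar Markov processes and exponential functionals of Lévy processes," *Potential Anal.* 17, 389 (2002).
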